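# The double of a quasi-Hopf algebra from the pentagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Hausser–Nill theorem on the double of a finite-dimensional quasi-Hopf algebra $H$. The new observation is that the inverse associator, read as a linear map, defines a half-braiding on the tensor product of the coregular and regular $H$-modules. Its hexagon identity is exactly the pentagon, and the resulting module is the regular representation of the double. No product on $\hat H\otimes H$ has to be constructed or proved associative. The only outside result used in the proof is Mac Lane's coherence theorem.

## 1. The theorem and its known proofs

Let $(H,\Delta,\varepsilon,\phi,S,\alpha,\beta)$ be a quasi-Hopf algebra [Dr] of finite dimension $n$ over a field $k$. Antipodes are bijective by definition. Let $\hat H$ be the dual space, and let $e_i,e^i$ be dual bases.

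We write $\Delta(a)=a_1\otimes a_2$, $\phi=\phi^1\otimes\phi^2\otimes\phi^3$ and $\bar\phi=\phi^{-1}$. We use the usual leg notation, for example $\phi_{312}=\phi^2\otimes\phi^3\otimes\phi^1$ and $\phi_{12,3,4}=(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\phi)$.

The coproduct is counital and satisfies $(\mathrm{id}\otimes\Delta)\Delta(a)\,\phi=\phi\,(\Delta\otimes\mathrm{id})\Delta(a)$. Applying $\varepsilon$ to any leg of $\phi$ gives $1\otimes1$. The pentagon and antipode axioms are

$$\phi_{1,2,3}\;\bar\phi_{12,3,4}\;\bar\phi_{1,2,34}\;\phi_{2,3,4}=\bar\phi_{1,23,4},\tag{1}$$

$$S(a_1)\alpha a_2=\varepsilon(a)\alpha,\qquad a_1\beta S(a_2)=\varepsilon(a)\beta,\tag{2}$$

$$\phi^1\beta S(\phi^2)\alpha\phi^3=1=S(\bar\phi^1)\alpha\bar\phi^2\beta S(\bar\phi^3).\tag{3}$$

An *R-matrix* is an invertible element $R$ of the tensor square such that

$$R\,\Delta(a)=\Delta^{\mathrm{op}}(a)\,R,\tag{R1}$$

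$$(\Delta\otimes\mathrm{id})(R)=\phi_{312}R_{13}\bar\phi_{132}R_{23}\phi,\tag{R2}$$

$$(\mathrm{id}\otimes\Delta)(R)=\bar\phi_{231}R_{13}\phi_{213}R_{12}\bar\phi.\tag{R3}$$

Put $q=q^1\otimes q^2=\phi^1\otimes S^{-1}(\alpha\phi^3)\phi^2$.

**Theorem A** (Hausser–Nill [HN2]). *There are a quasi-Hopf algebra $D$, containing $H$ as a quasi-Hopf subalgebra, and a linear map $d:\hat H\to D$ with the following properties.*

*(i) $H$ and $d(\hat H)$ generate the algebra $D$.*

*(ii) $T=T^1\otimes T^2=\sum_i e_i\otimes d(e^i)$ is an R-matrix for $D$.*

*(iii) If $(D',d')$ is another extension satisfying (i) and (ii), there is a unique quasi-bialgebra map $D\to D'$ that fixes $H$ and carries $d$ to $d'$.*

*These properties determine $(D,d)$ up to isomorphism. Moreover:*

*(iv) The following map is a linear bijection:*
$$\mu:\hat H\otimes H\to D,\qquad \mu(\varphi\otimes a)=\varphi(q^2T^1)\,q^1T^2a .$$

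### Previous proofs

The difficulty is to show that the defining relations give an algebra of the right size, as in (iv), and that this algebra has an antipode.

* Hausser and Nill [HN1, HN2] define a product on $\hat H\otimes H$ using a five-leg associator and Drinfeld's twist, and prove it associative. They then change generators and verify the antipode axioms by a long graphical calculation. A textbook account of the double is in [BCPV].
* Majid [Ma3] reconstructs $D$ from the centre of the category of $H$-modules. This is short but does not prove (iv). It identifies $\hat H\otimes H$ with $D$ by $\varphi\otimes a\mapsto d(\varphi)a$, and that map need not be bijective (§8.3).
* Schauenburg [Sch] constructs $D$ from a structure theorem for quasi-Hopf bimodules. Shibata and Shimizu [SS] use such bimodules to construct induced Yetter–Drinfeld modules.
* Panaite and Van Oystaeyen [PV] realize the algebra as an L-R-smash product. Their product involves three associators and no antipode, and its associativity is proved by a long computation.
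* The shortest complete route I know combines Majid's reconstruction with the monad of Day–Street [DS] and Bruguières–Virelizier [BV]. One constructs a coend, gives it an associative multiplication, identifies its modules with the centre, and evaluates the coend for $H$-modules.

### What is new

The new part is the proof of (iv) in §§4–5. Proposition 2 exhibits a module of dimension $n^2$, and its verification is one application of (1). Two short duality arguments then prove (iv). This replaces the crossed product, the bimodule structure theorem, or the coend and its monad. Drinfeld's twist and the isomorphism $(X\otimes Y)^*\cong Y^*\otimes X^*$ are not used.

The underlying $H$-module in Proposition 2 was suggested by the product in [PV]. Kashaev's derivation of the Yang–Baxter equation from pentagon relations for Hopf algebras [Ka] is similar in spirit. See [Ota] for quasi-Hopf analogues of those relations.

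Sections 3, 6 and 7 follow the standard ideas of the centre and of reconstruction, due to Drinfeld, Joyal–Street and Majid [JS, Ma1, Ma2, Ma3]; see also [BCP]. They are proved in full, so §§2–7 contain the entire proof. Section 8 recovers the explicit formulas and the weak case of [HN2].

## 2. Conventions

Unless stated otherwise, modules are left $H$-modules and morphisms are $H$-linear. The letters $X,Y$ always denote finite-dimensional modules, and $x_i,x^i$ are dual bases for $X$. We abbreviate $U\otimes V$ to $UV$, and $\mathrm{id}_U\otimes g\otimes\mathrm{id}_W$ to $UgW$. Composition is written $\circ$.

Modules form a monoidal category, with associator $(UV)W\to U(VW)$ given by $\phi$. By the coherence theorem [ML], any two composites of associativity and unit constraints between the same two bracketings agree. We therefore omit these constraints from composites of morphisms, and restore them when evaluating on vectors.

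Let $X^*$ be the dual space with action $(a\xi)(x)=\xi(S^{-1}(a)x)$. Define

$$\mathrm{ev}:XX^*\to k,\quad x\otimes\xi\mapsto\xi(S^{-1}(\alpha)x),\qquad
\mathrm{co}:k\to X^*X,\quad 1\mapsto\sum_i x^i\otimes S^{-1}(\beta)x_i .$$

After applying $S^{-1}$, axiom (2) says that these are morphisms. Likewise (3) says that

$$(\mathrm{ev}\,X)\circ(X\,\mathrm{co})=\mathrm{id}_X,\qquad (X^*\mathrm{ev})\circ(\mathrm{co}\,X^*)=\mathrm{id}_{X^*}.$$

Hence there are linear bijections, natural in $U$ and $W$:

$$\begin{aligned}
\mathrm{Hom}_H(U,WX)&\to\mathrm{Hom}_H(UX^*,W), & t^\flat&=(W\mathrm{ev})\circ(tX^*),\\
\mathrm{Hom}_H(XU,W)&\to\mathrm{Hom}_H(U,X^*W), & t^\sharp&=(X^*t)\circ(\mathrm{co}\,U).
\end{aligned}\tag{4}$$

Their inverses are $g\mapsto(gX)\circ(U\mathrm{co})$ and $g\mapsto(\mathrm{ev}\,W)\circ(Xg)$. Restoring the one associator in $t^\flat$ gives

$$t^\flat(u\otimes\xi)=(\mathrm{id}\otimes\xi)\big(q\cdot t(u)\big).\tag{5}$$

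## 3. The algebra $D$

Let $D$ be the algebra generated by the algebra $H$ and by symbols $d(\varphi)$, linear in $\varphi\in\hat H$, subject to these relations on $T=\sum_i e_i\otimes d(e^i)\in H\otimes D$:

$$(\varepsilon\otimes\mathrm{id})(T)=1,\qquad \text{(R1) for all }a\in H,\qquad\text{(R2)}.$$

In the last leg, elements of $H$ are read through the canonical map $\iota:H\to D$. We do not yet know that $\iota$ is injective.

A *half-braiding* on a module $V$ is a family of morphisms $c_X:XV\to VX$, natural in $X$, such that

$$c_k=\mathrm{id},\qquad c_{XY}=(c_XY)\circ(Xc_Y).\tag{6}$$

We do not assume invertibility. We write $c^V_X$ when $V$ needs to be specified.

**Lemma 1.** *Extensions of an $H$-action on $V$ to a $D$-action correspond bijectively to half-braidings on $V$, by*
$$c_X(x\otimes v)=T^2v\otimes T^1x.\tag{7}$$
*A morphism is $D$-linear if and only if it commutes with the half-braidings.*

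*Proof.* Naturality along the morphisms $H\to X$, $a\mapsto ax$, shows that a natural family of linear maps $c_X$ is determined by $v\mapsto c_H(1\otimes v)$. So it has the form (7) for a unique $T\in H\otimes\mathrm{End}_k(V)$. Conversely, every such $T$ gives a natural family.

The three relations say, respectively, that $c_k=\mathrm{id}$, that each $c_X$ is $H$-linear, and that the second equation of (6) holds with its three associators restored. The last assertion follows from (7). ∎

## 4. The associator gives a half-braiding

Let $P=H$ be the regular module. Let $I=\hat H$ be the coregular module, with $(a\psi)(b)=\psi(ba)$.

A morphism $\rho:P\to W$ is freely determined by the vector $\rho(1)$. A morphism $\lambda:U\to I$ is freely determined by the functional $u\mapsto\lambda(u)(1)$. For finite-dimensional $U$ we therefore have a bijection

$$\mathrm{Hom}_H(U,I)\otimes\mathrm{Hom}_H(P,W)\cong\mathrm{Hom}_k(U,W),\qquad
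\lambda\otimes\rho\mapsto\big(u\mapsto\lambda(u)(1)\,\rho(1)\big).$$

We call the image of $\sum\lambda\otimes\rho$ its *symbol*. Thus every linear map $s:U\to W$, whether or not it is $H$-linear, is a symbol and defines a morphism

$$[s]=\sum\lambda\otimes\rho:\ UP\to IW .$$

For morphisms $g$ and $g'$, the definition gives

$$[g'\circ s\circ g]=(Ig')\circ[s]\circ(gP).\tag{8}$$

Now read $\bar\phi$ as a linear map:

$$s_X:XI\to PX,\qquad s_X(x\otimes\psi)=\psi(\bar\phi^3)\;\bar\phi^1\otimes\bar\phi^2x .$$

**Proposition 2.** *The morphisms $c_X=[s_X]:XIP\to IPX$ form a half-braiding on $IP$.*

*Proof.* The maps $s_X$ are natural in $X$, so the $c_X$ are natural by (8). Also $s_k(\psi)=\psi(1)1$ is the symbol of $\mathrm{id}_I\otimes\mathrm{id}_P$, so $c_k=\mathrm{id}$.

Explicitly, $c_X=\sum\lambda\otimes\rho$, summed over $i$ and the terms of $\bar\phi$, where

$$\lambda(x\otimes\psi)(a)=x^i(a_1x)\,\psi(\bar\phi^3a_2),\qquad
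\rho(a)=a_1\bar\phi^1\otimes a_2\bar\phi^2x_i .$$

Write $c_Y=\sum\lambda'\otimes\rho'$ in the same way, using a second copy $\omega$ of $\bar\phi$. Then

$$(c_XY)\circ(Xc_Y)=\sum\big(\lambda\circ(X\lambda')\big)\otimes\big((\rho Y)\circ\rho'\big).$$

By substitution, the symbol of the right side, as a map $X(YI)\to(PX)Y$, is

$$x\otimes y\otimes\psi\ \mapsto\ \psi(\omega^3\bar\phi^3_2)\;\omega^1_1\bar\phi^1\otimes\omega^1_2\bar\phi^2x\otimes\omega^2\bar\phi^3_1y .$$

This equals $\psi(K^4)\,K^1\otimes K^2x\otimes K^3y$, where $K=\bar\phi_{12,3,4}\,\bar\phi_{1,2,34}$.

Rebracketing the source to $(XY)I$ and the target to $P(XY)$ replaces $K$ by $\phi_{1,2,3}K\phi_{2,3,4}$. By the pentagon (1), this is $\bar\phi_{1,23,4}$, which is the element defining $s_{XY}$. ∎

By Lemma 1, $IP$ is a $D$-module of dimension $n^2$.

## 5. Proof of (iv)

**Lemma 3.** *The map $\mu$ is surjective.*

*Proof.* Let $c$ be the half-braiding of the left regular $D$-module, and put $u_X=c_X\circ(X\iota):XP\to DX$. By (5) and (7),

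$$u_X^\flat\big((x\otimes a)\otimes\xi\big)=\mu\big(\xi(\,\cdot\,x)\otimes a\big).\tag{9}$$

So $M=\operatorname{im}\mu$ equals the image of $u_P^\flat$. In particular it is an $H$-submodule. It also contains the image of every $u_X^\flat$.

Let $\pi:D\to D/M$ be the quotient map. By (4), $(\pi X)\circ u_X=0$ for all $X$. The case $X=k$ shows that $1\in M$.

Put $g=(\pi Y)\circ c_Y$. By (6),

$$(gX)\circ(Yu_X)=(\pi YX)\circ u_{YX}=0 .$$

Applying $\flat$ gives $g\circ(Yu_X^\flat)=0$. For $X=P$ this says $c_Y(YM)\subseteq MY$. Hence $M$ is a left ideal containing $1$, and $M=D$. ∎

**Lemma 4.** *The vector $z=\varepsilon\otimes1$ generates the $D$-module $IP$.*

*Proof.* Let $c$ now be the half-braiding of Proposition 2. Let $\eta:k\to I$ be the morphism $1\mapsto\varepsilon$. Then $\eta P$ is the map $a\mapsto\varepsilon\otimes a=az$. Since $s_X\circ(X\eta)$ is the map $x\mapsto1\otimes x$, equation (8) gives

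$$c_X\circ(X\eta P)=\sum_i\lambda_i\otimes\rho_i,\qquad
\lambda_i(x)(a)=x^i(ax),\quad\rho_i(a)=a_1\otimes a_2x_i .\tag{10}$$

The quotient map $\pi:IP\to IP/Dz$ is $D$-linear, and $\pi\circ(\eta P)=0$. So $\pi X$ annihilates (10):

$$\sum_i(g_iX)\circ(X\rho_i)=0,\qquad\text{where } g_i=\pi\circ(\lambda_iP).$$

Applying $\sharp$ gives $\sum_i(g_i^\sharp X)\circ\rho_i=0$. At $1\in P$ this reads $\sum_i g_i^\sharp(1)\otimes x_i=0$. Hence every $g_i^\sharp$ vanishes, and so does every $g_i$.

The $\lambda_i$ span $\mathrm{Hom}_H(X,I)$, which contains the identity when $X=I$. Therefore $\pi=0$. ∎

We now have surjections

$$\hat H\otimes H\xrightarrow{\ \mu\ }D\xrightarrow{\ b\,\mapsto\, bz\ }IP,$$

and both ends have dimension $n^2$. So both maps are bijective, which proves (iv). Since $\iota(a)z=\varepsilon\otimes a$, the map $\iota$ is injective. From now on we regard $H$ as a subalgebra of $D$.

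## 6. Coproduct, R-matrix and universality

**The coproduct.** For $D$-modules $V$ and $W$, put

$$c_X^{VW}=(Vc^W_X)\circ(c^V_XW).\tag{11}$$

This is a half-braiding: expand $c^{VW}_{XY}$ by (6) and interchange the two middle factors. Under (7) it corresponds to the right side of (R3), with $R=T$.

Take $V=W=D$, so that $D\otimes D$ acts faithfully on $VW$. By Lemma 1, the right side of (R3) satisfies the defining relations of $D$, with $\iota$ replaced by $\Delta:H\to D\otimes D$. So $\Delta$ extends to an algebra map $D\to D\otimes D$ satisfying (R3), and this map induces the module structure (11). Similarly, the identity half-braiding on $k$ extends $\varepsilon$ to $D$, with $(\mathrm{id}\otimes\varepsilon)(T)=1$.

For either bracketing of $UVW$, formula (11) gives the same composite

$$(UVc_X^W)\circ(Uc_X^VW)\circ(c_X^UVW).$$

For $kV$ and $Vk$ it gives $c_X^V$. Thus the associativity and unit constraints are $D$-linear. On regular modules, this is quasi-coassociativity and the counit axiom. The remaining axioms involve only $\phi$, so $D$ is a quasi-bialgebra.

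**The R-matrix.** Let $V,W$ be finite-dimensional $D$-modules. Naturality of $c^W$ along $c_X^V$ gives

$$c^W_{VX}\circ(c^V_XW)=(Wc^V_X)\circ c^W_{XV}.$$

By (6) and (11), this reads

$$(c_V^WX)\circ c_X^{VW}=c_X^{WV}\circ(Xc_V^W).$$

So $c_V^W$ is $D$-linear. For $V=W=D$, this is (R1) for all $a\in D$. We already have (R2) and (R3), and the next lemma, with $X=V=D$, shows that $T$ is invertible.

**Lemma 5.** *In any half-braiding, every $c_X$ is bijective.*

*Proof.* Naturality along $\mathrm{ev}$ and $\mathrm{co}$, together with (6), gives

$$\begin{aligned}
(V\mathrm{ev})\circ(c_XX^*)\circ(Xc_{X^*})&=\mathrm{ev}\,V,\\
(c_{X^*}X)\circ(X^*c_X)\circ(\mathrm{co}\,V)&=V\mathrm{co}.
\end{aligned}\tag{12}$$

If a morphism $g$ satisfies $c_{X^*}\circ g=0$, the first equation gives $(\mathrm{ev}\,V)\circ(Xg)=0$. If $g\circ c_{X^*}=0$, the second gives $(gX)\circ(V\mathrm{co})=0$. In both cases $g=0$ by (4), so $c_{X^*}$ is bijective. Since $S$ is bijective, every finite-dimensional module is isomorphic to some $X^*$. ∎

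**Universality.** Let $D'\supseteq H$ be any quasi-bialgebra extension with an R-matrix $T'=\sum_i e_i\otimes d'(e^i)$. Applying $\varepsilon\otimes\varepsilon\otimes\mathrm{id}$ to (R2) shows that the invertible element $(\varepsilon\otimes\mathrm{id})(T')$ is idempotent, hence equal to $1$. Likewise (R3) gives $(\mathrm{id}\otimes\varepsilon)(T')=1$.

So $T'$ satisfies the defining relations of $D$, and there is a unique algebra map $D\to D'$ fixing $H$ and carrying $d$ to $d'$. It respects $\varepsilon$ on the generators, and it respects $\Delta$ on them by (R3). This proves (iii). Uniqueness of $(D,d)$ follows, because the maps between two such pairs are mutually inverse on generators.

## 7. The antipode

**Lemma 6.** *Let $V$ be a finite-dimensional $D$-module. The $H$-action on $V^*$ extends to a $D$-action for which $\mathrm{ev}$ and $\mathrm{co}$ are $D$-linear.*

*Proof.* Write $c=c^V$. By (4) and Lemma 5, the equation

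$$(\mathrm{ev}\,X)\circ(Vc'_X)\circ(c_XV^*)=X\,\mathrm{ev}\tag{13}$$

has exactly one solution $c'_X:XV^*\to V^*X$, namely $c'_X=\big((X\,\mathrm{ev})\circ(c_X^{-1}V^*)\big)^\sharp$. This is natural in $X$, and $c'_k=\mathrm{id}$. Moreover,

$$(\mathrm{ev}\,XY)\circ(Vc'_XY)\circ(VXc'_Y)\circ(c_XYV^*)\circ(Xc_YV^*)=XY\mathrm{ev}.$$

To see this, interchange the third and fourth factors, then use (13) for $X$ and for $Y$. Uniqueness now gives $c'_{XY}=(c'_XY)\circ(Xc'_Y)$. So $c'$ is a half-braiding, and (13) says that $\mathrm{ev}$ is $D$-linear.

For $\mathrm{co}$ we need

$$(V^*c_X)\circ(c'_XV)\circ(X\,\mathrm{co})=\mathrm{co}\,X .$$

Apply the inverse of $\sharp$. The right side becomes $\mathrm{id}_{VX}$. By (13), the left side becomes

$$c_X\circ(X\,\mathrm{ev}\,V)\circ(XV\mathrm{co})\circ c_X^{-1}=\mathrm{id}_{VX}.\qquad∎$$

Take $V=D$. Right multiplication $r_b$ by $b\in D$ is $D$-linear. Its transpose equals

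$$(V^*\mathrm{ev})\circ(V^*r_bV^*)\circ(\mathrm{co}\,V^*),$$

so it is $D$-linear too. Hence the transpose of the action of $a\in D$ on $V^*$ commutes with every $r_b$. It is therefore left multiplication by an element $\sigma(a)\in D$:

$$(a\xi)(v)=\xi(\sigma(a)v).$$

The map $\sigma$ is an algebra anti-homomorphism extending $S^{-1}$. The $D$-linearity of $\mathrm{ev}$ and $\mathrm{co}$ now reads

$$\sigma(a_2)\sigma(\alpha)a_1=\varepsilon(a)\sigma(\alpha),\qquad
a_2\sigma(\beta)\sigma(a_1)=\varepsilon(a)\sigma(\beta)\qquad(a\in D).\tag{14}$$

It remains to show that $\sigma$ is bijective. Let $D$ act through $\sigma$ on the dual of every finite-dimensional $D$-module. By (14), all the corresponding maps $\mathrm{ev}$ and $\mathrm{co}$ are $D$-linear. So is the Drinfeld morphism

$$\theta=(\mathrm{ev}\circ c^V_{V^*})^\sharp:V\to V^{**}.$$

If $g:N\to V$ is the inclusion of its kernel, then

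$$0=\mathrm{ev}\circ c^V_{V^*}\circ(V^*g)=\mathrm{ev}\circ(gV^*)\circ c^N_{V^*}=g^\flat\circ c^N_{V^*}.$$

So $g=0$, and $\theta$ is injective. Under the linear identification $V^{**}=D$ we have $\theta(a)=\sigma^2(a)\theta(1)$. Therefore $\sigma$ is injective, and hence bijective.

Extend $S$ to $D$ as $\sigma^{-1}$. Applying it to (14) gives (2) for all $a\in D$. Axiom (3) involves only elements of $H$. **This completes the proof of Theorem A.** ∎

## 8. Complements

Nothing in this section is needed for Theorem A.

### 8.1 The explicit formulas of Hausser and Nill

The coproduct is given by (R3). Their formulas for the product and antipode involve Drinfeld's twist [Dr]. This is an invertible element $f\in H\otimes H$ satisfying

$$f\Delta(S(a))=(S\otimes S)(\Delta^{\mathrm{op}}(a))f,\qquad
f\Delta(\alpha)=S(A^2)\alpha A^3\otimes S(A^1)\alpha A^4,$$

where $A=\bar\phi_{2,3,4}\,\phi_{1,2,34}$. Put $h=(S^{-1}\otimes S^{-1})(f_{21})$ and define

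$$j:Y^*X^*\to(XY)^*,\qquad j(\zeta\otimes\xi)=(\xi\otimes\zeta)(h\,\cdot\,).$$

After flipping the legs and applying $S^{-1}\otimes S^{-1}$, the two identities for $f$ say that $j$ is a morphism and that

$$\mathrm{ev}_{XY}\circ(XYj)=\mathrm{ev}_X\circ(X\,\mathrm{ev}_YX^*)=:E_{X,Y}.$$

*Product.* Put $L=q_{21}T$. Then $\mu(\varphi\otimes a)=\varphi(L^1)L^2a$, and on $V=D$ we have $c_X^\flat((x\otimes v)\otimes\xi)=\xi(L^1x)L^2v$. The $H$-linearity of $c_X^\flat$ says that

$$(1\otimes a)L=(S^{-1}(a_2)\otimes1)\,L\,\Delta(a_1)\qquad(a\in H).$$

Equation (6) gives $c_X^\flat\circ(Xc_Y^\flat X^*)=c_{XY}^\flat\circ(XYVj)$. Let $\Psi\in H^{\otimes5}$ be the rebracketing from $(1((23)4))5$ to $((12)3)(45)$. Then the last equation reads

$$L_{13}L_{23}=\big(S^{-1}(\Psi^5)\otimes S^{-1}(\Psi^4)\otimes1\big)\,h_{12}\,(\Delta\otimes\mathrm{id})(L)\,(\Psi^1\otimes\Psi^2\otimes\Psi^3).$$

These two identities for $L$ are the multiplication rules of the diagonal crossed product in [HN2].

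*Antipode.* For finite-dimensional $D$-modules $V,W$,

$$E_{W,V}\circ(c^W_VV^*W^*)=(\mathrm{ev}_V\otimes\mathrm{ev}_W)\circ\big(V(c^W_{V^*})^{-1}W^*\big)=E_{V,W}\circ(VWc^{W^*}_{V^*}).$$

The first equality follows from (12), and the second from (13). By (4), $(c_V^W)^{t}\circ j=j\circ c^{W^*}_{V^*}$, where the superscript $t$ denotes the transpose. For $V=W=D$ this is $h_{21}T=(\sigma\otimes\sigma)(T)h$, that is,

$$(S\otimes S)(T)=f_{21}Tf^{-1}.$$

### 8.2 Weak quasi-Hopf algebras

In a weak quasi-Hopf algebra [MS, HN2], $\Delta(1)$ need not be $1\otimes1$, and applying $\varepsilon$ to a leg of $\phi$ gives $\Delta(1)$. The element $\bar\phi$ is a quasi-inverse:

$$\bar\phi\phi=(\Delta\otimes\mathrm{id})\Delta(1),\quad
\phi\bar\phi=(\mathrm{id}\otimes\Delta)\Delta(1),\quad
\phi\bar\phi\phi=\phi,\quad\bar\phi\phi\bar\phi=\bar\phi .$$

An R-matrix satisfies $R\Delta(1)=R$ and has a quasi-inverse in the corresponding sense. Let $H^{\otimes3}$ act on $\hat H\otimes H$ by

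$$(b\otimes b'\otimes b'')\cdot(\varphi\otimes a)=\varphi\big(S^{-1}(b'')\,\cdot\,b\big)\otimes b'a .$$

**Theorem B** [HN2]. *In the weak case, $(D,d)$ with properties (i)–(iii) exists and is unique. The map $\mu$ is surjective, and $\mu(w)=0$ if and only if $\bar\phi\phi\cdot w=0$.*

*Proof.* Use the tensor product $UV=\Delta(1)(U\otimes V)$, and extend maps on $UV$ to $U\otimes V$ by precomposing with $\Delta(1)$. Add the relation $T\Delta(1)=T$ to the definition of $D$.

Sections 2, 3, 6, 7 and Lemma 3 then apply as before. The coproduct takes values in $\Delta(1)(D\otimes D)\Delta(1)$, which acts faithfully on $DD$. The inverse of $c^D_D$ supplies the quasi-inverse of $T$. Only two steps change.

*The module.* The computation of $c_{XY}$ in Proposition 2 remains valid, because $(\Delta(1)\otimes1)\bar\phi=\bar\phi=\bar\phi(1\otimes\Delta(1))$. Equation (10) also remains valid. However, $p=c_k$ is now only idempotent. The formula for $c_{XY}$ gives

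$$c_X=(pX)\circ c_X=c_X\circ(Xp),$$

so $c$ restricts to a half-braiding on $\operatorname{im}p$. This $D$-module contains $z$, by (10) with $X=k$. In particular $\iota$ is injective.

*The kernel.* By (9) and the $H$-linearity of $u_P^\flat$, we have $\mu(w)=\mu(\bar\phi\phi\cdot w)$. This gives one implication.

For the other, apply $\flat$ to (10) with $X=P$ and $x_i=e_i$. By (5), $\rho_i^\flat(a\otimes\xi)=\xi(q^2a_2e_i)\,q^1a_1$. For $w=\varphi\otimes a$ we obtain

$$\mu(w)z=\sum_i\lambda_i(\phi^1)\otimes\rho_i^\flat(\phi^2a\otimes\phi^3\varphi)=\sum_ie^i\otimes\rho_i^\flat(\phi\cdot w).$$

Here $\varphi$ is viewed in $P^*$, and $\phi\cdot w$, with its two factors exchanged, lies in $PP^*$.

The maps $\rho_i^\flat$ have zero common kernel on $PP^*$. Indeed, write $\mathrm{id}_{PP^*}=t^\flat$ and $t(1)=\sum_iw_i\otimes e_i$, and put $g_i(a)=aw_i$. Then $t=\sum_i(g_iP)\circ\rho_i$, so $\mathrm{id}_{PP^*}=\sum_ig_i\circ\rho_i^\flat$. Thus, for any $w$, $\mu(w)=0$ forces $\phi\cdot w=0$, and hence $\bar\phi\phi\cdot w=0$. ∎

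### 8.3 The factor $q$ cannot be omitted

Hausser and Nill remark that the elements $d(\varphi)a$ need not span $D$. Here is an example.

Let $s,t$ be distinct transpositions in $S_3$. Let $H$ be $\mathbb CS_3$ twisted by the invertible element

$$F=1\otimes1-\tfrac13(1-s)\otimes(1-t).$$

Twisting carries the relations of §3 to those of the twisted algebra. So $D$ is, as an algebra, the ordinary double. It has basis $\delta_xa$ for $x,a\in S_3$, with $a\delta_x=\delta_{axa^{-1}}a$, and

$$T=F_{21}T_0F^{-1},\qquad T_0=\sum_xx\otimes\delta_x .$$

Put $y=1-s-t+ts-2st+2sts$. Define a functional $\ell$ on $D$ by letting $\ell(\delta_xa)$ be the coefficient of $x$ in $y$. It is nonzero and invariant under right multiplication by $S_3$. Since $y-sys=3(ts+sts-t-st)$, we find

$$(\mathrm{id}\otimes\ell)(T)=y-\tfrac13(1-t)(y-sys)=0 .$$

So $\ell$ vanishes on every $d(\varphi)a$.
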